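\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\N}{{\rm N}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title[Unusual sets of distances]{A short proof of the characterization of quadratic orders with unusual sets of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of distances $\Delta(\OO)$ of an order $\OO$ is called unusual if its minimum exceeds $1$. Building on work of Brantner, Geroldinger and Reinhart, Reinhart characterized the orders in real quadratic number fields with this property and classified their conductors. We give a short proof of these results that uses no theorem of either paper. The necessary conditions come from the identity $x(\overline{x}+p^2)=p^2(x+\N(x)/p^2)$, their sufficiency comes from a length function modulo $4$, and the criterion in terms of quadratic residue symbols turns out to be Legendre's criterion for a ternary quadratic form.
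\end{abstract}

\maketitle

\section{Introduction and terminology}\label{1}

Let $\OO$ be an order in an algebraic number field. Each nonzero $a\in\OO$ is a unit times a product of {\it atoms} (irreducible elements), and the possible numbers of atoms form the {\it set of lengths} $\mathsf{L}(a)$. The gaps between consecutive members of the sets $\mathsf{L}(a)$ form the {\it set of distances} $\Delta(\OO)$. If this set is empty, then $\OO$ is called {\it half-factorial} and we put $\min\Delta(\OO)=0$. For seminormal orders one always has $\min\Delta(\OO)\leq 1$ (see \cite{GZ}). Following \cite{Re23}, we call $\Delta(\OO)$ {\it unusual} if $\min\Delta(\OO)>1$.

\smallskip
Brantner, Geroldinger and Reinhart \cite[Theorem 4.14]{BGR} characterized the quadratic orders with unusual sets of distances in terms of their irreducible ideals. Their proof rests on a list of these ideals and on a detailed study of the arithmetic of the monoid of ideals. Starting from that theorem, Reinhart showed that the field must have class number $2$, and he obtained explicit characterizations by Pell-type equations and by residue symbols, as well as a classification of the conductors \cite[Theorems 2.6(1), 2.9, 3.9, 4.4 and 5.4]{Re23}. His arguments treat the possible shapes of the discriminant one at a time, by computing with the fundamental unit and applying class number results of Brown \cite{Br}.

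\smallskip
The purpose of this note is to prove Reinhart's characterizations (Theorem~\ref{main}) directly from the definition of $\Delta(\OO)$. In Section~\ref{2} we show that a single identity controls all irreducible ideals above the conductor (Proposition~\ref{key}). It makes no distinction between $p=2$ and odd $p$, or between split, inert and ramified primes. It leads to a characterization in terms of the ramified prime ideals of the field (Theorem~\ref{structure}), which already contains the statement on the class number. In Section~\ref{3} we translate this into the two numerical criteria. The five cases in the proof of \cite[Theorem 4.4]{Re23} are replaced by one application of Legendre's theorem. In Section~\ref{4} we deduce the classification (Theorem~\ref{classification}).

\smallskip
Several ingredients are borrowed. Lemma~\ref{weights}(1) is a form of Carlitz's argument \cite{Ca}. Giving the weights $2$ and $1$ to principal and nonprincipal ideals, and completing the latter by an auxiliary prime, are standard devices of factorization theory (see \cite{GHK}). The inclusion $M^2\subseteq pR_p$ and the use of conjugate ideals below appear in \cite[Proposition 3.2]{BGR}, and the link between norm $p^2$ and principality is part of \cite[Theorem 4.14]{BGR}. Theorem~\ref{structure} includes a form of Halter-Koch's description of the half-factorial quadratic orders (see \cite[Theorem 3.7.15]{GHK}). The arguments for Lemma~\ref{genus} belong to classical genus theory. We prove all of these as we go along.

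\bigskip
We now fix the notation. Let $d\geq 2$ be a squarefree integer and let $K=\mathbb{Q}(\sqrt{d})$, with ring of integers $\OO_K=\ZZ[\omega]$, discriminant $\mathsf{d}_K$, fundamental unit $\varepsilon>1$, conjugation $x\mapsto\overline{x}$ and norm $\N(x)=x\overline{x}$. If the prime $p$ is ramified, then $\rr_p$ denotes the prime ideal with $\rr_p^2=p\OO_K$. The order of conductor $f\in\mathbb{N}$ is $\OO_f=\ZZ+f\OO_K=\ZZ\oplus f\omega\ZZ$. Its monoid of invertible ideals is $\mathcal{I}^*(\OO_f)$, and the atoms of this monoid are called {\it ideal atoms}. For a prime $p$ we put
\[
R_p=\ZZ_{(p)}\OO_f,\qquad V_p=\ZZ_{(p)}\OO_K,\qquad\nu_p(x)=\mathsf{v}_p(\N(x))\quad(x\in K^{\times}),
\]
where $\ZZ_{(p)}$ is the localization of $\ZZ$ at $p\ZZ$ and $\mathsf{v}_p$ is the $p$-adic valuation. Apart from elementary algebraic number theory, we rely on the following three classical facts.

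\begin{enumerate}
\item[(F1)] The map $I\mapsto(IR_p)_p$ is an isomorphism from the group of invertible fractional ideals of $\OO_f$ onto the direct sum of the groups of nonzero principal fractional ideals of the rings $R_p$. It matches integral ideals with families of integral ideals \cite[Chapter I, \S12]{Ne}.
\item[(F2)] Extension of ideals gives an epimorphism $\varphi:\Pic(\OO_f)\to\Pic(\OO_K)$, whose kernel is isomorphic to the cokernel of $\OO_K^{\times}\to(\OO_K/f\OO_K)^{\times}/(\ZZ/f\ZZ)^{\times}$ \cite[Chapter I, \S12]{Ne}. Each class of the finite group $\Pic(\OO_f)$ contains a prime ideal $Q$ with $f\notin Q$ \cite[Corollary 2.11.16]{GHK}.
\item[(F3)] (Legendre) Let $a,b,c$ be squarefree, pairwise coprime integers, not all of one sign. Then $aX^2+bY^2+cZ^2$ has a nontrivial rational zero if and only if $-bc$, $-ac$, $-ab$ are squares modulo $a$, $b$, $c$, respectively \cite[Proposition 17.3.1]{IR}.
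\end{enumerate}

For nonzero $x\in R_p$ let $\langle x\rangle_p=xR_p\cap\OO_f$. This is the invertible ideal with component $xR_p$ at $p$ and trivial components elsewhere. By (F1), it depends multiplicatively on $x$, the ideal atoms are the ideals $\langle x\rangle_p$ with $x$ an atom of some $R_p$, and every invertible ideal is a product of ideal atoms. If $p\nmid f$, then $R_p=V_p$ is a principal ideal domain. The corresponding ideal atoms are the nonzero prime ideals not containing $f$, which we call {\it regular primes}. They are prime elements of $\mathcal{I}^*(\OO_f)$ and extend to prime ideals of $\OO_K$.

\smallskip
Since $\mathsf{L}(a)+\mathsf{L}(b)\subseteq\mathsf{L}(ab)$, the differences $k-\ell$ of two lengths of one element form a subgroup of $\ZZ$. Its nonnegative generator is $\min\Delta(\OO_f)$.

\medskip
\textit{In what follows, $\delta=\min\Delta(\OO_f)$. Thus any two lengths of an element are congruent modulo $\delta$, where congruence modulo $0$ means equality.}

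\section{Necessary conditions and a first characterization}\label{2}

In this section we determine when $\delta\neq 1$. Define the {\it weight} of an ideal atom $A$ by $w(A)=2$ if $A$ is principal and $w(A)=1$ otherwise. The first lemma turns relations between ideals into congruences.

\begin{lemma}\label{weights}
Let $\delta\neq 1$.
\begin{enumerate}
\item $|\Pic(\OO_f)|\leq 2$.
\item If $A_1\cdots A_k=B_1\cdots B_{\ell}$ with ideal atoms $A_i,B_j$, then $\sum_i w(A_i)\equiv\sum_j w(B_j)\pmod{2\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there are nonzero classes $g_1,g_2,g_3$ with sum zero. Choose regular primes $P_i\in g_i$ and $Q_i\in -g_i$. Each bracket in
\[
(P_1P_2P_3)(Q_1Q_2Q_3)=(P_1Q_1)(P_2Q_2)(P_3Q_3)
\]
is principal and has no nonempty proper principal subproduct, so it is generated by an atom. Hence $\delta=1$, a contradiction.

\smallskip
(2) A principal ideal atom is generated by an atom, which settles the case of a trivial Picard group. Let $|\Pic(\OO_f)|=2$ and fix a nonprincipal regular prime $Q$. If $A$ is a nonprincipal ideal atom (possibly $A=Q$), then $AQ$ is generated by an atom. Indeed, if $AQ=ab\OO_f$ with nonunits $a,b\in\OO_f$, then $Q$ divides $a\OO_f$, say. So $b\OO_f$ divides $A$, and hence $A=b\OO_f$, which is false.

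Let $I=A_1\cdots A_k$ and choose $n\geq\max\{k,\ell\}$ such that $IQ^n$ is principal. Suppose that exactly $m$ of the $A_i$ are nonprincipal. Attach one factor $Q$ to each of them and group the other $n-m$ factors $Q$ in pairs. This shows that a generator of $IQ^n$ has the length
\[
k+\frac{n-m}{2}=\frac{1}{2}\Big(n+\sum_i w(A_i)\Big).
\]
In the same way it has the length $\frac{1}{2}(n+\sum_j w(B_j))$, and these two lengths are congruent modulo $\delta$.
\end{proof}

Let $p$ be a prime divisor of $f$. Then $M=p\ZZ_{(p)}+fV_p$ is an ideal of $R_p$ with $R_p/M\cong\mathbb{F}_p$, and $M^2\subseteq pR_p$ because $fV_p\subseteq R_p$. Every maximal ideal of $R_p$ contains $p$, so $R_p$ is local with maximal ideal $M$. Moreover $M\subseteq pV_p$, so $\nu_p(x)\geq 2$ for all nonzero $x\in M$. It follows that
\begin{equation}\label{atoms}
\text{the atoms of $R_p$ are the associates of $p$ and the elements of $M\setminus pR_p$.}
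\end{equation}

\begin{proposition}\label{key}
Let $\delta\neq 1$, let $p$ be a prime divisor of $f$ and let $x$ be an atom of $R_p$.
\begin{enumerate}
\item If $\nu_p(x)=2$, then $\langle x\rangle_p$ is principal.
\item If $\nu_p(x)>2$, then $\nu_p(x)$ is odd, $\langle x\rangle_p$ is not principal and $\delta=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w(x)$ for $w(\langle x\rangle_p)$. We have $w(p)=2$, since $\langle p\rangle_p=p\OO_f$. Conjugation preserves $\OO_f$ and $R_p$, so $\overline{x}$ is an atom with $w(\overline{x})=w(x)$. As $x\overline{x}$ is associated to $p^{\nu_p(x)}$, Lemma~\ref{weights} gives
\begin{equation}\label{norm}
w(x)\equiv\nu_p(x)\pmod{\delta}.
\end{equation}
Since $\delta\neq 1$, this proves (1).

Now let $\nu_p(x)>2$. Then $x\in M\setminus pR_p$ and $\N(x)/p^2\in pR_p$. The elements $y=\overline{x}+p^2$ and $z=x+\N(x)/p^2$ are congruent to $\overline{x}$ and $x$ modulo $pR_p$, so they are atoms by \eqref{atoms}. They satisfy
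\[
x\cdot y=p\cdot p\cdot z.
\]
By Lemma~\ref{weights}, $2\delta$ divides $4+w(z)-w(x)-w(y)$, which lies in $\{1,2,3,4\}$. Therefore $\delta=2$ and this number is $4$. This forces $w(x)=1$, and $\nu_p(x)$ is odd by \eqref{norm}.
\end{proof}

\begin{corollary}\label{squarefree}
If $\delta\neq 1$, then $f$ is squarefree and has no split prime divisor.
\end{corollary}

\begin{proof}
Let $p\mid f$ be prime and consider the polynomial $(X+\omega)(X+\overline{\omega})\in\ZZ[X]$. If $p$ splits, it has a simple root modulo $p$, and Hensel's lemma provides $a\in\ZZ$ with $\nu_p(a+\omega)=2$. Otherwise it has at most one root modulo $p$, and we choose $a\in\ZZ$ with $\nu_p(a+\omega)=0$. The element $x=f(a+\omega)$ lies in $M\setminus pR_p$, so it is an atom of $R_p$. Since $\nu_p(x)=2\mathsf{v}_p(f)+\nu_p(a+\omega)$ is even, it equals $2$ by Proposition~\ref{key}. Hence $\mathsf{v}_p(f)=1$ and $p$ does not split.
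\end{proof}

Suppose that $\mathsf{v}_p(f)=1$ and that $p$ does not split. Then $V_p$ is a discrete valuation domain and $M=pV_p$. The products of two elements of $M$ are exactly the elements of $p^2V_p$. Hence
\begin{equation}\label{atoms2}
\text{the atoms of $R_p$ are the $pu$ with $u\in V_p^{\times}$ and, for ramified $p$, the $p\pi$ with $\pi$ prime in $V_p$.}
\end{equation}
Here $\nu_p(pu)=2$ and $\langle pu\rangle_p\OO_K=p\OO_K$, while $\nu_p(p\pi)=3$ and $\langle p\pi\rangle_p\OO_K=p\rr_p$.

\begin{theorem}\label{structure}
We have $\delta\neq 1$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $|\Pic(\OO_f)|=|\Pic(\OO_K)|\leq 2$.
\item[(ii)] $f$ is squarefree and has no split prime divisor.
\item[(iii)] For each ramified prime $p\mid f$, the ideal $\rr_p$ is not principal.
\end{enumerate}
In this case $\delta=2$ if $f$ has a ramified prime divisor, and $\delta=0$ otherwise.
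\end{theorem}

\begin{proof}
First let $\delta\neq 1$. Then (ii) is Corollary~\ref{squarefree}. Each class in $\ker\varphi$ contains a fractional ideal $I$ with $I\OO_K=\OO_K$. Its components are $IR_p=u_pR_p$ with $u_p\in V_p^{\times}$, and they are trivial for $p\nmid f$. Since $f$ is squarefree, we get
\[
fI=\prod_{p\mid f}\langle pu_p\rangle_p.
\]
Each factor is principal by \eqref{atoms2} and Proposition~\ref{key}(1). Thus $\varphi$ is an isomorphism, and (i) follows from Lemma~\ref{weights}(1). If $p\mid f$ is ramified, then Proposition~\ref{key}(2) shows that $\delta=2$ and that $\langle p\pi\rangle_p$ is not principal. As $\varphi$ is injective, $p\rr_p$ is not principal either. This proves (iii).

\smallskip
Conversely, assume (i)--(iii), so that $\varphi$ is an isomorphism. Let $\lambda$ be the homomorphism from the monoid of nonzero ideals of $\OO_K$ to $(\ZZ,+)$ with $\lambda(\rr_p)=-1$ for each ramified $p\mid f$, and with the value $2$ or $1$ at each other prime ideal according as it is principal or not. If $A$ is a regular prime, then $\lambda(A\OO_K)=w(A)$. By \eqref{atoms2} and (iii), the remaining ideal atoms behave as follows.
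\[
\begin{array}{|l|c|c|c|}
\hline
A & A\OO_K & w(A) & \lambda(A\OO_K)\\
\hline
\langle pu\rangle_p,\ p\text{ inert} & p\OO_K & 2 & 2\\
\langle pu\rangle_p,\ p\text{ ramified} & \rr_p^2 & 2 & -2\\
\langle p\pi\rangle_p,\ p\text{ ramified} & \rr_p^3 & 1 & -3\\
\hline
\end{array}
\]
So $\lambda(A\OO_K)\equiv w(A)\pmod 4$ for every ideal atom $A$.

Let $v$ be an atom of $\OO_f$ and write $v\OO_f$ as a product of ideal atoms. No nonempty proper subproduct is principal. By (i), the product consists of one principal or of two nonprincipal ideal atoms, and hence $\lambda(v\OO_K)\equiv 2\pmod 4$. Consequently
\[
2k\equiv\lambda(a\OO_K)\pmod 4\qquad\text{for all nonzero $a\in\OO_f$ and all $k\in\mathsf{L}(a)$},
\]
and so $\delta$ is even. If $f$ has no ramified prime divisor, then all these congruences are equalities and $\delta=0$. Otherwise $\delta=2$ by the first part of the proof.
\end{proof}

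\section{Numerical criteria and the main theorem}\label{3}

It remains to decide when $\rr_p$ is principal in a field of class number $2$. We use the following observation. A fractional ideal of $\OO_K$ of norm $1$ involves only split prime ideals, and conjugate ones occur with opposite exponents. It therefore has the form $\mathfrak{a}/\overline{\mathfrak{a}}=\mathfrak{a}^2/\N(\mathfrak{a})$. In particular, it is principal if $|\Pic(\OO_K)|=2$.

\begin{lemma}\label{legendre}
Let $|\Pic(\OO_K)|=2$ and let $p$ be a ramified prime. The following are equivalent:
\begin{enumerate}
\item $\rr_p$ is not principal.
\item $|pa^2-\frac{\mathsf{d}_K}{p}b^2|\neq 4$ for all $a,b\in\ZZ$.
\item Neither $p$ nor $-p$ belongs to $\N(K^{\times})$.
\item For each $\alpha\in\{-1,1\}$, either $p$ is odd and $\leg{\alpha d/p}{p}=-1$, or $\leg{-\alpha p}{q}=-1$ for some odd ramified prime $q$.
\end{enumerate}
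\end{lemma}

\begin{proof}
(1) $\Leftrightarrow$ (2) Since $\rr_p$ is the only ideal of norm $p$, it is principal if and only if $\OO_K$ has an element of norm $\pm p$. The elements of $\OO_K$ are the numbers $\frac{1}{2}(c+b\sqrt{\mathsf{d}_K})$ with $b,c\in\ZZ$ and $c\equiv b\mathsf{d}_K\pmod 2$. An equation $c^2-\mathsf{d}_Kb^2=\pm 4p$ implies this congruence, and it also implies $p\mid c$. Now put $c=pa$.

\smallskip
(1) $\Leftrightarrow$ (3) A generator of $\rr_p$ has norm $\pm p$. Conversely, if $\gamma\in K^{\times}$ has norm $\pm p$, then $\gamma^{-1}\rr_p$ has norm $1$ and is therefore principal.

\smallskip
(3) $\Leftrightarrow$ (4) Let $\alpha\in\{-1,1\}$ and $g=\gcd(p,d)$, so that $g=p$ unless $p=2$ and $d$ is odd. The number $-\alpha p$ is a norm if and only if $X^2-dY^2+\alpha pZ^2$ has a nontrivial rational zero. Replacing $X$ by $gX$ and dividing by $g$, we obtain the form
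\[
gX^2-\frac{d}{g}Y^2+\alpha\frac{p}{g}Z^2,
\]
to which (F3) applies. It has a nontrivial zero if and only if $\alpha dp/g^2$ is a square modulo $g$, $-\alpha p$ is a square modulo $d/g$, and $d$ is a square modulo $p/g$. These conditions can be checked prime by prime, and they are void at $2$. They say that $\leg{\alpha d/p}{p}=1$ if $p$ is odd, and that $\leg{-\alpha p}{q}=1$ for all odd ramified $q\neq p$. This is the negation of the condition on $\alpha$ in (4).
\end{proof}

The next lemma is needed only for the case $\N(\varepsilon)=-1$ and for the classification.

\begin{lemma}\label{genus}
Let $|\Pic(\OO_K)|=2$ and let $t$ be the number of ramified primes.
\begin{enumerate}
\item If $\N(\varepsilon)=-1$, then $t=2$, no prime $\equiv 3\pmod 4$ divides $d$, and no $\rr_p$ is principal.
\item If $\N(\varepsilon)=1$ and some $\rr_p$ is not principal, then $t=3$ and some prime $\equiv 3\pmod 4$ divides $d$.
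\end{enumerate}
\end{lemma}

\begin{proof}
The fractional ideals fixed by conjugation, taken modulo those generated by rational numbers, form a group of order $2^t$ generated by the $\rr_p$. By Hilbert's Theorem 90, the map $\beta\OO_K\mapsto\beta/\overline{\beta}$ identifies its subgroup of principal ideals with
\[
\{\eta\in\OO_K^{\times}:\N(\eta)=1\}\big/\{\eta/\overline{\eta}:\eta\in\OO_K^{\times}\}.
\]
This group is $\langle -1,\varepsilon^2\rangle/\langle-\varepsilon^2\rangle$, of order $2$, if $\N(\varepsilon)=-1$. It is $\langle -1,\varepsilon\rangle/\langle\varepsilon^2\rangle$, of order $4$, if $\N(\varepsilon)=1$. So the subgroup $H$ of $\Pic(\OO_K)$ generated by the $\rr_p$ has order $2^{t-1}$ or $2^{t-2}$, respectively.

\smallskip
(1) Let $\mathfrak{a}$ be a nonprincipal ideal. Then $\mathfrak{a}/\overline{\mathfrak{a}}=\gamma\OO_K$ for some $\gamma$ of norm $\pm 1$. Replacing $\gamma$ by $\varepsilon\gamma$ if necessary, we may assume that $\N(\gamma)=1$, and so $\gamma=\overline{\beta}/\beta$ for some $\beta\in K^{\times}$. Then $\beta\mathfrak{a}$ is fixed by conjugation. Hence $|H|=2$ and $t=2$. Since $u^2-dv^2=-4$ is solvable in integers, no prime $\equiv 3\pmod 4$ divides $d$. Thus $d\not\equiv 3\pmod 4$, and $d=pq$ is the product of the two ramified primes. As $\rr_p\rr_q=\sqrt{d}\,\OO_K$, the ideals $\rr_p$ and $\rr_q$ lie in the same class, and this class generates $H$.

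\smallskip
(2) Here $|H|=2$, so $t=3$. If no prime $\equiv 3\pmod 4$ divides $d$, then $d=a^2+b^2$ with $a,b\in\mathbb{N}$, and $\gamma=(a+\sqrt{d})/b$ has norm $-1$. Write $\gamma\OO_K=\mathfrak{a}/\overline{\mathfrak{a}}$. If $\rr_p$ is not principal, then $\mathfrak{a}$ equals $\beta\OO_K$ or $\beta\rr_p$ for some $\beta\in K^{\times}$. So $\gamma\overline{\beta}/\beta$ is a unit of norm $-1$, a contradiction.
\end{proof}

We arrive at the main result, which comprises Theorems 2.6(1), 2.9, 3.9 and 4.4 of \cite{Re23}.

\begin{theorem}\label{main}
Let $f\in\mathbb{N}$. Then $\min\Delta(\OO_f)>1$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $|\Pic(\OO_f)|=|\Pic(\OO_K)|=2$.
\item[(b)] $f$ is squarefree, has a ramified prime divisor and has no split prime divisor.
\item[(c)] Each ramified prime $p\mid f$ satisfies one (and then all) of the conditions {\rm (1)--(4)} of Lemma~\ref{legendre}.
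\end{enumerate}
In this case $\min\Delta(\OO_f)=2$. If $\N(\varepsilon)=-1$, then {\rm (c)} can be omitted.
\end{theorem}

\begin{proof}
By Theorem~\ref{structure}, $\delta>1$ if and only if (i)--(iii) hold and $f$ has a ramified prime divisor, and then $\delta=2$. In this situation (iii) excludes class number $1$, so (i) becomes (a). Now apply Lemma~\ref{legendre} and, for the last assertion, Lemma~\ref{genus}(1).
\end{proof}

\section{Classification of the conductors}\label{4}

Finally, we determine the set $D_d=\{f\in\mathbb{N}:\min\Delta(\OO_f)>1\}$. If the prime $p$ does not split, then $G_p=(\OO_K/p\OO_K)^{\times}/\mathbb{F}_p^{\times}$ is cyclic, of order $p$ if $p$ is ramified and of order $p+1$ if $p$ is inert. For ramified $p$, the unit $\varepsilon$ generates $G_p$ if and only if $\varepsilon\notin\OO_p$. Put
\begin{align*}
\mathcal{L}&=\{p\text{ ramified}:\varepsilon\text{ generates }G_p\text{ and }\rr_p\text{ is not principal}\},\\
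\mathcal{J}&=\{s\text{ inert}:\varepsilon\text{ generates }G_s\},\qquad\mathcal{T}=\{s\text{ inert}:s\equiv 3\ ({\rm mod}\ 4)\}.
\end{align*}
Let $F$ be the set of products of nonempty subsets of $\mathcal{L}$. For $m\in F$ let
\[
S_m=\{s\in\mathcal{J}\setminus\{2\}:\gcd(m,s+1)=1\}\quad\text{and}\quad U_m=\{s\in S_m:3\nmid s+1\}.
\]

\begin{theorem}\label{classification}
We have $D_d\neq\emptyset$ if and only if $|\Pic(\OO_K)|=2$ and $\mathcal{L}\neq\emptyset$. In this case
\begin{equation}\label{formula}
D_d=\bigcup_{m\in F}\big(\{m\}\cup mS_m\big)\ \cup\bigcup_{m\in F,\ 3\nmid m}\big(\{2m\}\cup 2mU_m\big),
\end{equation}
where the second union is present only if $2\in\mathcal{J}$. Moreover, exactly one row of the following table applies, with distinct odd primes $p,q,r$.
\[
\begin{array}{|c|l|l|l|l|}
\hline
\text{type} & d & \text{residues modulo }4 & \mathcal{L} & \mathcal{J}\\
\hline
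1 & 2p & p\equiv 1 & 2\in\mathcal{L}\subseteq\{2,p\} & \mathcal{J}\subseteq\mathcal{T}\\
2 & pq\equiv 1\ ({\rm mod}\ 8) & p\equiv q\equiv 1 & \mathcal{L}\subseteq\{p,q\} & \mathcal{J}\subseteq\mathcal{T}\\
3 & pq\equiv 5\ ({\rm mod}\ 8) & p\equiv q\equiv 1 & \mathcal{L}\subseteq\{p,q\} & \mathcal{J}\subseteq\mathcal{T}\cup\{2\}\\
4 & pq & p\equiv 1,\ q\equiv 3 & \mathcal{L}\subseteq\{2,p,q\} & \mathcal{J}=\emptyset\\
5 & 2pq & & \mathcal{L}\subseteq\{p,q\} & \mathcal{J}=\emptyset\\
6 & pqr\equiv 1\ ({\rm mod}\ 8) & p\equiv 1,\ q\equiv r\equiv 3 & \mathcal{L}\subsetneq\{p,q,r\} & \mathcal{J}=\emptyset\\
7 & pqr\equiv 5\ ({\rm mod}\ 8) & p\equiv 1,\ q\equiv r\equiv 3 & \mathcal{L}\subsetneq\{p,q,r\} & \mathcal{J}\subseteq\{2\}\\
\hline
\end{array}
\]
\end{theorem}

\begin{proof}
Let $f$ be squarefree without split prime divisors. By (F2) and the Chinese remainder theorem, $|\Pic(\OO_f)|=|\Pic(\OO_K)|$ if and only if $\varepsilon$ generates $\prod_{p\mid f}G_p$. This means that $\varepsilon$ generates each $G_p$ and that the orders $|G_p|$ are pairwise coprime. In particular, $f$ then has at most one odd inert prime divisor. Since $|G_2|=3$ if $2$ is inert, Theorem~\ref{main} gives the first assertion and \eqref{formula}.

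By Lemma~\ref{genus}, $d$ has one of the listed shapes, with $\N(\varepsilon)=-1$ in types 1--3 and $\N(\varepsilon)=1$ in types 4--7. If $s\in\mathcal{J}$ is odd, then $x\mapsto\leg{\N(x)}{s}$ is a nontrivial character of $G_s$, so it takes the value $-1$ at the generator $\varepsilon$. Thus $\N(\varepsilon)=-1$ and $s\in\mathcal{T}$ (a fact also found in \cite{CS}). Since $2$ is inert only if $d\equiv 5\pmod 8$, this gives the last column.

If $d$ is even, write $\varepsilon=u+v\sqrt{d}$ with $u,v\in\ZZ$. Reading $u^2-dv^2=\N(\varepsilon)$ modulo $4$, we see that $v$ is odd in type 1 and even in type 5. Hence $2\in\mathcal{L}$ in type 1 (by Lemma~\ref{genus}(1)) and $2\notin\mathcal{L}$ in type 5. In types 6 and 7 the product $\rr_p\rr_q\rr_r=\sqrt{d}\,\OO_K$ is principal. As the class number is $2$, one of its three factors is principal.
\end{proof}

The lists of \cite[Theorem 5.4]{Re23} are obtained by inserting each row into \eqref{formula}. Note that $S_m=\emptyset$ for even $m$, that $S_{pq}=S_p\cap S_q$ and that $U_{pq}=U_p\cap U_q$. The choices of $\mathcal{L}$, together with the alternative $2\in\mathcal{J}$ or $2\notin\mathcal{J}$, give $2,3,6,7,3,6$ and $12$ forms for the seven types. The restriction $3\nmid m$ matters only in type 7. There it gives the two remaining forms $\{3,\ell,3\ell,2\ell\}$, which arise when $\mathcal{L}=\{3,\ell\}$ and $2\in\mathcal{J}$. As in \cite{Re23}, it is not asserted that every form occurs.

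\begin{example}
Let $d=165=5\cdot 3\cdot 11$. The class number is $2$, and $\varepsilon=\frac{1}{2}(13+\sqrt{165})$ has norm $1$ and lies in no $\OO_p$. The ideal $\rr_{11}$ is principal, since $11\cdot 1^2-15\cdot 1^2=-4$. The ideal $\rr_3$ is not principal, since $\leg{\pm 3}{5}=-1$, and hence neither is $\rr_5$. So $\mathcal{L}=\{3,5\}$ and $\mathcal{J}=\{2\}$, and \eqref{formula} yields $D_{165}=\{3,5,10,15\}$, in agreement with the computation in \cite{Re23}.
\end{example}

\end{document}
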